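\documentclass[twoside]{amsart}

\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Order Ideals and the Castelnuovo--de Franchis Inequality]
{Order Ideals and the Castelnuovo--de Franchis Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32J27, 13D02; Secondary 13C15, 14F17}

\begin{abstract}
By treating order ideals as fibers of a symmetric algebra we prove a
conjecture of Lazarsfeld and Popa. For a compact K\"ahler manifold $X$
without irregular fibrations, the inequality
$\chi(\omega_X)\geq q(X)-\dim X$ is strict whenever $\dim X\geq 3$ and
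$\chi(\omega_X)\geq 2$. We also give stronger bounds, which depend on the
least degree of a relation in the exterior module $H^*(X,\cO_X)$.
\end{abstract}

\maketitle

\section{Introduction}

The ``higher-dimensional Castelnuovo--de Franchis inequality'' of Pareschi
and Popa (\cite{PP}) says that if $X$ is a compact K\"ahler manifold of
dimension $d$ and irregularity $q=h^1(X,\cO_X)>0$ without irregular
fibrations, then
$$
\chi(\omega_X)\geq q-d .
$$
(An {\it irregular fibration\/} is a surjective morphism with connected
fibers onto a normal analytic variety $B$ with $0<\dim B<d$, whose smooth
models have generically finite Albanese map. For surfaces the inequality is
the classical bound $p_g\geq 2q-3$.) Pareschi and Popa derived it from the
syzygy theorem of Evans and Griffith (\cite{EG}). Lazarsfeld and Popa
(\cite{LP}) gave a second proof, using a vector bundle of rank
$\chi(\omega_X)$ on $\PP^{q-1}$.

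Equality holds for curves, for theta divisors, where $\chi(\omega_X)=1$, and
for Schoen's surfaces (\cite{S}), where $\chi(\omega_X)=2$ and $q=4$.
Lazarsfeld and Popa conjectured that the inequality is strict if
$\chi(\omega_X)\geq 2$ and $q$ is very large compared to $\chi(\omega_X)$
(\cite[Section~3]{LP}). Their paper settles the case $\chi(\omega_X)=2$ by
an argument of Coand\u a, and we know of no other case in the literature. We
prove the conjecture, and show that $q\geq\chi(\omega_X)+3$ is already large
enough. Thus in dimension $d\geq 3$ equality forces $q\leq d+1$, which leaves
only the invariants of tori and theta divisors (see \cite{HP} and \cite{BLNP}
for birational characterizations of the latter).

The method comes from the proof of the generalized principal ideal theorem by
Eisenbud, Huneke, and Ulrich (\cite{EHU}). They realize the order ideals of a
module as the fibers of a single symmetric algebra, and apply Krull's theorem
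there. We do this for the module that defines the bundle of Lazarsfeld and
Popa. When $\chi(\omega_X)$ is small, Krull's theorem makes the fibers large,
and a vanishing theorem then forces their components to be linear spaces. On
the other hand, the general fiber is smooth. A degree computation shows that
these two properties are incompatible.

The same argument gives $\chi(\omega_X)\geq q-d+k$ when $1\leq k\leq d-2$,
$q\geq d+2$, and $H^*(X,\cO_X)$ has no relations of degree at most $k$ over
the exterior algebra on $H^1(X,\cO_X)$. The conjecture is the case $k=1$.
Two further consequences, for $X$ as above, are:

\begin{itemize}
\item[a)] If $d+2\leq q<2d$, then $\chi(\omega_X)\geq q-d+2$.

\item[b)] If $d=3$ and $q\geq 5$, then $p_g\geq h^{0,2}-1$. If $q=5$, then
$p_g\geq h^{0,2}\geq 10$, and this is sharp.
\end{itemize}

Our method does not apply to surfaces, which lie outside the range of the
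conjecture. Surfaces without irregular fibrations and with $p_g=2q-3$ do not
exist for $q=5$ (\cite{MPP}); we do not decide whether they exist for
$q\geq 6$.

For vanishing theorems and other background we refer to \cite{L}. All
varieties are defined over $\CC$.

\section{Order Ideals of Acyclic Modules}

Fix an integer $d\geq 2$ and a complex vector space $W$ of dimension $q>0$.
Set $E=\bigwedge W$ and $S=\Sym(W^*)$, and let $\PP$ be the projective space
of lines in $W$. We call a finite-dimensional graded $E$-module
$P=P_0\oplus\dots\oplus P_d$ {\it acyclic\/} if the complex
$$
0\longrightarrow P_0\stackrel{x}{\longrightarrow}P_1
\stackrel{x}{\longrightarrow}\cdots\stackrel{x}{\longrightarrow}P_d
$$
is exact for every nonzero $x\in W$. In this case $P_d/xP_{d-1}$ has
dimension
$$
\chi(P)=\sum_{j=0}^d(-1)^{d-j}\dim P_j .
$$
The action of $W$ defines a matrix of linear forms
$S\otimes P_{d-1}\to S\otimes P_d$, whose cokernel $N$ is locally free of
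rank $\chi(P)$ on $\PP$. We regard each $s\in P_d$ as an element of $N$. Its
order ideal $N^*(s)=\{\psi(s)\mid\psi\in\Hom_S(N,S)\}$ has zero set
$$
Z(s)=\{[x]\in\PP\mid s\in xP_{d-1}\}.
$$

\begin{Lemma}\label{fibers}
Let $P$ be acyclic, and set
$K=\{([x],s)\in\PP\times P_d\mid s\in xP_{d-1}\}$. There are an integer
$m\geq q-\chi(P)$ and a dense open subset $K^\circ\subset K$ with the
following property. If $([x],s)\in K^\circ$, then $[x]$ lies on exactly one
irreducible component of $Z(s)$, and this component has dimension $m-1$.
\end{Lemma}

\begin{proof}
We follow \cite[Lemma~2.1]{EHU}. Let $\pi:S\otimes P_d\to N$ be the natural
surjection, let $M=\coker(\pi^*)$, and let $T_1,\dots,T_p$ be a basis of
$P_d^*$. For every $s\in P_d$ we have
$$
S/N^*(s)=\Sym(M)/(T_1-T_1(s),\dots,T_p-T_p(s)).
$$
Over $\PP$, the symmetric algebra of the sheaf associated to $M$ has
spectrum $K$. This is a vector bundle of rank $p-\chi(P)$, hence a smooth
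irreducible variety of dimension $q-1+p-\chi(P)$. The fiber of $K\to P_d$
over $s$ is $Z(s)$, and it is cut out by $p$ equations. By Krull's theorem
each of its components has dimension at least $q-1-\chi(P)$.

By generic smoothness, the map from $K$ to the closure of its image is smooth
on a dense open subset $K^\circ$. Let $m-1$ be its relative dimension there.
For $([x],s)\in K^\circ$ the fiber is smooth of dimension $m-1$ at $[x]$,
which proves the lemma.
\end{proof}

Let $\varphi:G\to P$ be a minimal surjection from a graded free $E$-module.
We say that $P$ has {\it no relations of degree $\leq k$\/} if $\varphi$ is
bijective in all degrees $\leq k$.

Our results on K\"ahler manifolds all follow from the next bound.

\begin{Theorem}\label{main}
Assume that $d\geq 3$ and $q\geq d+2$, and let $1\leq k\leq d-1$. Let $P$ be
an acyclic module with $P_0\neq 0$ that has no relations of degree $\leq k$.
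Then
$$
\chi(P)\geq q-d+k,
$$
except possibly when $k=d-1$, $q=d+2$ and $d$ is even. In that case
$\chi(P)\geq q-2$.
\end{Theorem}

The restrictions are needed. If $d=2$, the quotient of $E/E_{>2}$ by a
general subspace of codimension $2q-3$ in $\bigwedge^2W$ is acyclic with
$\chi=q-2$; this is Tango's construction (\cite{T}). If $q=d+2$ is even and
$\sigma\in\bigwedge^2W$ is nondegenerate, then $\sigma^{d/2}$ has no linear
factor, so the quotient of $E/E_{>d}$ by $\sigma^{d/2}$ is acyclic with
$\chi=q-2$.

The proof uses two more lemmas. The first refines the estimate of Evans and
Griffith for the order ideal of a minimal generator (\cite{EG}). As in Ein's
proof of their splitting criterion (\cite{Ein}), a vanishing theorem takes
the place of Cohen--Macaulay modules. For a closed subset $Y\subset\PP$ we
write
$$
P_Y=\{s\in P_d\mid Y\subset Z(s)\}.
$$

\begin{Lemma}\label{vanishing}
Let $Y\subset\PP$ be an irreducible closed subset of dimension $m-1\geq 1$,
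and let $P$ and $P'$ be acyclic.
\begin{itemize}
\item[(1)] If $m>d$, then $P_Y=0$.
\item[(2)] If a map of graded modules $P'\to P$ is bijective in all degrees
$\leq d-m+1$, then it induces a bijection $P'_Y\to P_Y$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\widetilde Y\to Y$ be a projective resolution of singularities. Write
$L$ for the pullback of $\cO_\PP(1)$, and $\mathcal K$ for the pullback of
the subbundle $K\subset\PP\times P_d$. Since
$H^0(\widetilde Y,\cO_{\widetilde Y}\otimes P_d)=P_d$, we have
$H^0(\widetilde Y,\mathcal K)=P_Y$. As $P$ is acyclic, the complex of vector
bundles
$$
0\to L^{-d}\otimes P_0\to L^{-d+1}\otimes P_1\to\cdots\to
L^{-1}\otimes P_{d-1}\to\mathcal K\to 0
$$
is exact on every fiber, and hence exact.

The line bundle $L$ is nef and big. By the Kawamata--Viehweg theorem
(\cite[Theorem~4.3.1]{L}), $H^i(\widetilde Y,L^{-j})=0$ for all $j\geq 1$ and
$i\neq m-1$. The hypercohomology spectral sequence of the resolution of
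$\mathcal K$ therefore has only one nonzero row. Writing
$H_j=H^{m-1}(\widetilde Y,L^{-j})$, and using $m\geq 2$, we find that $P_Y$
is the homology of
$$
H_{m+1}\otimes P_{d-m-1}\longrightarrow H_m\otimes P_{d-m}
\longrightarrow H_{m-1}\otimes P_{d-m+1},
$$
where $P_j=0$ for $j<0$. This identification is functorial in $P$, and both
statements follow.
\end{proof}

\begin{Lemma}\label{factors}
Assume that $d\geq 3$ and $q\geq d+2$, and let $V$ be a vector space of
dimension $q-1$. There is an element $\eta\in\bigwedge^{d-1}V$ such that the
space $\{v\in V\mid v\wedge\eta=0\}$ has dimension at most $1$, and is zero
unless $q=d+2$ and $d$ is even.
\end{Lemma}

\begin{proof}
Set $r=q-d\geq 2$. We choose a family of intervals $I\subset\{1,\dots,q-1\}$,
each with $r$ elements, by listing their initial points. If $r\geq 3$, let
these run from $1$ to $d$ in steps of $2$ or $3$, which is possible since
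$d-1\geq 2$. If $r=2$, take all odd numbers that are at most $d$. Any two of
the intervals share at most $r-2$ elements. They cover $\{1,\dots,q-1\}$,
unless $r=2$ and $d$ is even, in which case they miss only $q-1$.

Let $e_1,\dots,e_{q-1}$ be a basis of $V$ and put $\eta=\sum_Ie_{I^c}$, where
$I^c$ is the complement of $I$ and $e_J=\bigwedge_{j\in J}e_j$. For
$v=\sum v_ie_i$ we have
$$
v\wedge\eta=\sum_I\sum_{i\in I}\pm\, v_i\,e_{I^c\cup\{i\}} .
$$
The sets $I^c\cup\{i\}$ in this sum are pairwise distinct, because
$I\setminus\{i\}=I'\setminus\{i'\}$ implies $|I\cap I'|\geq r-1$. So
$v\wedge\eta=0$ forces $v_i=0$ for every $i$ covered by the intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\chi(P)<q-d+k$, and let $m$ and $K^\circ$ be as in
Lemma~\ref{fibers}. Then
\begin{equation}\label{bound}
m\geq q-\chi(P)\geq d-k+1\geq 2 .
\end{equation}

Let $\varphi:G\to P$ be a minimal surjection from a graded free module. For a
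subspace $\Lambda\subset W$ set
$$
G_\Lambda=\{\sigma\in G_d\mid y\sigma=0\text{ for all }y\in\Lambda\}.
$$
Multiplication by a nonzero $y\in W$ is exact on $G$. Hence $G/G_{>d}$ is
acyclic, and $yG_{d-1}=\{\sigma\in G_d\mid y\sigma=0\}$. It follows that
$(G/G_{>d})_Y=G_\Lambda$ when $\PP(\Lambda)$ is the linear span of $Y$. Since
$\varphi$ is bijective in degrees $\leq k$, Lemma~\ref{vanishing}(2) gives:

\medskip
\begin{itemize}
\item[$(*)$] If $Y\subset\PP$ is irreducible of dimension at least $d-k$,
with linear span $\PP(\Lambda)$, then $\varphi$ maps $G_\Lambda$ bijectively
onto $P_Y$.
\end{itemize}
\medskip

As $P_0\neq 0$, the module $G$ has a direct summand $E$ generated in degree
$0$. We fix one, and so regard $\bigwedge^dW$ as a subspace of $G_d$.
Applying $(*)$ to linear spaces of dimension $d-1$, we see that $\varphi$
kills no nonzero decomposable element of $\bigwedge^dW$. In particular
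$xP_{d-1}\neq 0$ for every $x\neq 0$. Thus $K^\circ$ contains a point
$([x],s)$ with $s\neq 0$, and Lemma~\ref{vanishing}(1) shows that $m\leq d$.

Now fix $x\neq 0$ such that $K^\circ$ meets the fiber of $K$ over $[x]$.
Then $([x],s)\in K^\circ$ for general $s\in xP_{d-1}$. Let
$$
D=\bigcup_\Lambda G_\Lambda\subset G_d ,
$$
where $\Lambda$ ranges over the $m$-dimensional subspaces of $W$ that contain
$x$. These subspaces are parametrized by a Grassmannian. The spaces
$G_\Lambda$ all have the same dimension, so they form a subbundle of the
trivial bundle with fiber $G_d$. Therefore $D$ is a closed irreducible cone.
Since $m\leq d$, it contains every decomposable element of
$x\wedge\bigwedge^{d-1}W$. We are going to show that $D$ is a linear space.

We have $\varphi(D)\subset xP_{d-1}$, and $D\cap\ker\varphi=0$ by $(*)$ and
(\ref{bound}). Hence $\varphi$ induces a finite morphism
$$
f:\PP(D)\longrightarrow\PP(xP_{d-1}),\qquad f^*\cO(1)=\cO_{\PP(D)}(1).
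$$
Let $s\in xP_{d-1}$ be general. Let $Y$ be the unique component of $Z(s)$
through $[x]$, and let $\PP(\Lambda)$ be its linear span. Since
$\dim Y=m-1$, statement $(*)$ gives a unique $\sigma\in G_\Lambda$ with
$\varphi(\sigma)=s$. This element lies in $yG_{d-1}$ for every nonzero
$y\in\Lambda$, so $\PP(\Lambda)\subset Z(s)$. As $Y$ is a component of
$Z(s)$, we get $Y=\PP(\Lambda)$. Thus $\dim\Lambda=m$ and $\sigma\in D$.

Suppose that $\sigma'\in D$ also maps to $s$, say $\sigma'\in G_{\Lambda'}$
with $x\in\Lambda'$ and $\dim\Lambda'=m$. Then $\PP(\Lambda')$ is an
irreducible subset of $Z(s)$ of dimension $m-1$ that passes through $[x]$. It
must equal $Y$, and therefore $\sigma'=\sigma$.

So the general fiber of $f$ is a single point, and $f$ is birational onto a
projective space. Since $f^*\cO(1)=\cO_{\PP(D)}(1)$, the degree of $f$ equals
the degree of the projective variety $\PP(D)$. Hence $\PP(D)$ has degree one,
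and $D$ is linear.

Being linear, $D$ contains all of $x\wedge\bigwedge^{d-1}W$. This says that
every element of $\bigwedge^{d-1}(W/\CC x)$ is annihilated by a subspace of
$W/\CC x$ of dimension $m-1\geq 1$. By Lemma~\ref{factors} we must have
$m=2$, $q=d+2$, and $d$ even. Now (\ref{bound}) gives $k=d-1$ and
$\chi(P)=q-2$, which is the exceptional case of the theorem.
\end{proof}

\section{Euler Characteristics of Irregular Manifolds}

Let $X$ be a compact K\"ahler manifold of dimension $d$ with
$q=h^1(X,\cO_X)>0$. Cup product makes
$$
P_X=\bigoplus_{j=0}^dH^j(X,\cO_X)
$$
a graded module over the exterior algebra on $W=H^1(X,\cO_X)$, and Serre
duality gives $\chi(P_X)=\chi(\omega_X)$. The only fact about the geometry of
$X$ that we need is the following consequence of the generic vanishing
theorems of Green and Lazarsfeld (\cite{GL1}, \cite{GL2}); see
\cite[Theorem~A]{LP}.

\begin{Proposition}\label{GL}
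If $X$ has no irregular fibrations, then $P_X$ is acyclic. That is, for every
nonzero $x\in H^1(X,\cO_X)$, cup product with $x$ gives an exact sequence
$$
0\to H^0(X,\cO_X)\to H^1(X,\cO_X)\to\cdots\to H^d(X,\cO_X).
$$
\end{Proposition}

We first state the general bound, and then specialize it to the conjecture.

\begin{Theorem}\label{precise}
Let $X$ be a compact K\"ahler manifold without irregular fibrations, of
dimension $d\geq 3$ and irregularity $q\geq d+2$. Let $1\leq k\leq d-1$, and
assume that $P_X$ has no relations of degree $\leq k$. Then
$$
\chi(\omega_X)\geq q-d+k,
$$
except possibly when $k=d-1$, $q=d+2$ and $d$ is even. In that case
$\chi(\omega_X)\geq q-2$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{GL} the module $P_X$ is acyclic, and its component of
degree $0$ is $\CC$. So Theorem~\ref{main} applies.
\end{proof}

By Hodge symmetry this means that a manifold close to the
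Castelnuovo--de Franchis bound must carry a nontrivial relation of low degree
among its holomorphic forms. The theorem is sharp for $k=d-1$ and $d$ odd.
Indeed, let $X$ be the $d$-th symmetric product of a curve of genus $d+2$
with simple Jacobian. Then $X$ has no irregular fibrations, $P_X=E/E_{>d}$,
and $\chi(\omega_X)=d+1=q-1$.

We can now prove the conjecture of Lazarsfeld and Popa.

\begin{Theorem}\label{conjecture}
Let $X$ be a compact K\"ahler manifold without irregular fibrations, of
dimension $d$ and irregularity $q>0$. Assume that $\chi(\omega_X)\geq 2$. If
$d\geq 3$, or if $q\geq\chi(\omega_X)+3$, then
$$
\chi(\omega_X)>q-d .
$$
\end{Theorem}

\begin{proof}
Otherwise $\chi(\omega_X)=q-d$, by the inequality of Pareschi and Popa. Then
$q\geq d+2$, and either hypothesis gives $d\geq 3$. The map $E\to P_X$ that
sends $1$ to $1$ is bijective in degrees $0$ and $1$, so $P_X$ has no
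relations of degree $\leq 1$. Since $d-1\neq 1$, Theorem~\ref{precise} with
$k=1$ gives $\chi(\omega_X)\geq q-d+1$, a contradiction.
\end{proof}

The bound in Theorem~\ref{conjecture} cannot be raised in general by
arguments that use only the acyclicity of $P_X$. For instance, let $d=3$, let
$W$ have basis $e_1,e_2,e_3,f_1,f_2,f_3$, and put
$$
\sigma=\sum_{i=1}^3 e_i\wedge f_i,\qquad
s=e_1\wedge e_2\wedge e_3+f_1\wedge f_2\wedge f_3 .
$$
The module $P=E/(\sigma E+E_{>3})$ is acyclic, because multiplication by
$\sigma$ is injective on $\bigwedge^2W$. The set $Z(s)$ is stable under
${\rm SL}_3$, acting dually on the $e_i$ and the $f_i$. If it were nonempty
it would contain a closed orbit, and hence $[e_1]$ or $[f_1]$. Setting all
the $e_i$, or all the $f_i$, equal to zero shows that this is impossible. So
$P/\CC s$ is acyclic, with $\chi=13-14+6-1=4=q-d+1$. (Compare the bundles of
Horrocks, \cite{Ho}.)

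This example has a quadratic relation, and $q=2d$. For smaller $q$ there are
no such relations, and we gain one more unit.

\begin{Theorem}\label{small}
Let $X$ be a compact K\"ahler manifold without irregular fibrations, of
dimension $d$ and irregularity $q$. If $d+2\leq q<2d$, then
$$
\chi(\omega_X)\geq q-d+2 .
$$
\end{Theorem}

\begin{proof}
The hypothesis implies $d\geq 3$. We claim that
$\bigwedge^2W\to H^2(X,\cO_X)$ is injective. This is known (\cite{CP}), and
we include the argument.

Write a nonzero element of the kernel as
$\sigma=x_1\wedge y_1+\dots+x_j\wedge y_j$, with $2j$ linearly independent
vectors. Then $j\leq q/2<d$. The product
$\sigma\wedge x_2\wedge\dots\wedge x_j$ is nonzero and decomposable of degree
$j+1\leq d$. Multiplying by further vectors, we find a $d$-dimensional
subspace $\Lambda\subset W$ such that $\bigwedge^d\Lambda$ maps to zero in
$H^d(X,\cO_X)$. This contradicts Lemma~\ref{vanishing}(2), applied to
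$Y=\PP(\Lambda)$ and the map $E/E_{>d}\to P_X$.

Since $P_X$ has no minimal generators of degree $1$, the claim shows that it
has no relations of degree $\leq 2$. We apply Theorem~\ref{precise} with
$k=2$. The exceptional case would require $d$ to be both even and equal to
$3$, so it does not occur.
\end{proof}

Theorem~\ref{small} is statement a) of the introduction. For a threefold we
have $\chi(\omega_X)=p_g-h^{0,2}+q-1$, so Theorem~\ref{precise} with $k=1$
gives $p_g\geq h^{0,2}-1$ when $q\geq 5$. When $q=5$, Theorem~\ref{small} and
its proof give $p_g\geq h^{0,2}\geq 10$. Both equalities hold for the third
symmetric product of a curve of genus $5$ with simple Jacobian. This proves
statement b).

\end{document}
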